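\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\conv}{conv}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nn}{\mathbf{n}}

\begin{document}

\title{The Largest Rectangle in a Convex Polygon in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a maximum-area rectangle of arbitrary orientation inside a convex $n$-gon can be computed exactly, by a deterministic algorithm, in $O(n\polylog n)$ time. The best published bound is $O(n^3)$, and a convex $n$-gon can contain $\Theta(n^3)$ combinatorially distinct rectangles.

The algorithm rests on an order property of stationary rectangles, that is, rectangles satisfying the first-order conditions for maximum area. They fall into a constant number of classes. Among stationary rectangles of one class and of equal area, every contact corner but at most one avoids the pattern $312$ along the boundary as the orientation turns. We convert this property into a search that assigns three of the corners to $O(n)$ triples of edges or vertices. The fourth corner is handled for all triples at once by a lower envelope.
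\end{abstract}

\section{Introduction}\label{sect:intro}

Finding the largest figure of a prescribed kind in a convex polygon $P$ with $n$ vertices is a classical problem of computational geometry. Near-linear algorithms are known for several kinds of figures. Jin~\cite{JinNest} introduced the structure $\mathrm{Nest}(P)$ in order to find the largest parallelogram in $O(n\log^2n)$ time, and Chan and Hair~\cite{CH} find the largest similar copy of a given triangle in $O(n\polylog n)$ time.

The rectangle has lagged far behind. For a fixed orientation $O(\log n)$ time suffices~\cite{AHS}, but for arbitrary orientation the best published bound is $O(n^3)$~\cite{CCKS,CLA}. Cabello, Cheong, Knauer and Schlipf~\cite{CCKS} also construct polygons containing $\Theta(n^3)$ rectangles whose corners touch pairwise different sets of edges. A faster algorithm must therefore leave almost all of the solution space unvisited.

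In this paper we reduce the exponent from $3$ to $1$. The approach is roughly as follows. At a largest rectangle, the Lagrange multipliers act as forces at the corners, normal to the boundary. We call any rectangle with such a system of forces \emph{stationary}, whether or not it lies in $P$. We prove that stationary rectangles of equal area can be arranged along a convex curve only in a very restricted order. As this holds for every convex curve, it also restricts what can happen in the parts of $\partial P$ that an algorithm has not yet examined.

\smallskip\textbf{Note}: As in~\cite{CCKS}, we work in the real RAM model in which a semialgebraic problem of constant complexity takes constant time. We make no general position assumption.

\subsection{Flags and their order}

For an angle $\varphi$, let $\nn(\varphi)=(\cos\varphi,\sin\varphi)$ and $\tau(\varphi)=(-\sin\varphi,\cos\varphi)$.

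\begin{description}
\item[Flags.] A \emph{flag} is a pair $(X,\varphi)$ of a point and a real angle. It is a \emph{flag of} a convex polygon $K$ if $X\in K$ maximizes $\ip{\nn(\varphi)}{\cdot}$ over $K$.

\item[The order $\preceq$.] We only compare flags whose angles lie in a common interval of length less than $\pi$. We write $(X,\varphi)\preceq(X',\varphi')$ if $\varphi\le\varphi'$ and $X'-X$ is a nonnegative combination of $\tau(\varphi)$ and $\tau(\varphi')$.
\end{description}

This is a partial order. Two flags are comparable if and only if
\begin{equation}\label{eqn:support}
\ip{\nn(\varphi)}{X'-X}\le 0\le\ip{\nn(\varphi')}{X'-X}.
\end{equation}
In particular, the flags of one convex polygon form a chain, ordered counterclockwise.

\subsection{Stationary rectangles and their types}

We label the corners of a rectangle $A,B,C,D$ counterclockwise. Its \emph{direction} $\theta$ is the angle of $B-A$. Its \emph{frame} is the coordinate system in which $A=(0,0)$, $B=(a,0)$, $C=(a,b)$ and $D=(0,b)$.

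\begin{definition}
A \emph{stationary rectangle} is a rectangle together with four \emph{forces}, written in its frame as
\[F_A=(-p_A,-q_A),\quad F_B=(p_B,-q_B),\quad F_C=(p_C,q_C),\quad F_D=(-p_D,q_D).\]
For each corner $N$, either $p_N=q_N=0$, or $p_N,q_N>0$; in the second case $N$ is \emph{loaded}. We require that, for some real $\mu$,
\begin{equation}\label{eqn:stationary}
\begin{aligned}
p_A+p_D&=p_B+p_C=b, &\qquad p_A-p_B&=\mu a,\\
q_A+q_B&=q_C+q_D=a, & q_A-q_D&=\mu b.
\end{aligned}
\end{equation}
\end{definition}

These equations say that the total force and the total torque vanish, and that the outward push on each side equals the length of that side. Put $r=a/b$ and, when the corners concerned are loaded,
\[m=\frac{q_A}{p_A}=\tan\alpha,\qquad T_B=\frac{q_B}{p_B}=\tan\beta,\qquad T_D=\frac{p_D}{q_D}=\tan\delta,\qquad \alpha,\beta,\delta\in(0,\pi/2).\]

\begin{description}
\item[Flags of a stationary rectangle.] The flag of a loaded corner $N$ is $(N,\varphi_N)$, where $\varphi_N$ is the angle of its force:
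\[\varphi_A=\theta+\pi+\alpha,\quad \varphi_B=\theta-\beta,\quad \varphi_C=\theta+\arctan(q_C/p_C),\quad \varphi_D=\theta+\pi/2+\delta.\]
We speak of a \emph{stationary rectangle of $K$} if these are flags of $K$.

\item[Types and tame corners.] There are nine \emph{types}.
\begin{itemize}
\item One \emph{two-contact} type: exactly $A$ and $C$ are loaded. Both are called \emph{tame}.
\item Three \emph{three-contact} types: exactly $A,B,D$ are loaded, and $r<1$, $r=1$ or $r>1$, respectively. All three loaded corners are tame.
\item Five \emph{four-contact} types: all corners are loaded, $\mu\ge0$, $T_D\le T_B$, $T_BT_D\le1$, and one row of the table below applies. The tame corners are $A$, $C$ and the \emph{pivot}.
\end{itemize}
\begin{center}
\begin{tabular}{clc}
\hline
type & condition & pivot\\ \hline
(i) & $T_B\ge1$ & $B$\\
(ii) & $T_B<1$, \ $r<1$ & $D$\\
(iii) & $T_B<1$, \ $1\le r<2$, \ $m\le1/2$ & $D$\\
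(iv) & $T_B<1$, \ $1\le r<2$, \ $m>1/2$ & $B$\\
(v) & $T_B<1$, \ $r\ge2$ & $B$\\ \hline
\end{tabular}
\end{center}
Up to relabeling and reflection, every stationary rectangle has a type (Fact~\ref{fact:types}).

\item[Classes.] Cut $[0,2\pi]$ into $64$ ranges of length $\pi/32<1/10$. A \emph{class} consists of the stationary rectangles of one type whose directions lie in one range.

\item[Compatibility.] Two stationary rectangles of the same type are \emph{compatible} if, at each loaded corner, their two flags are comparable. For example, two stationary rectangles of the same convex polygon and the same class are compatible.
\end{description}

\subsection{Our results}

\begin{theorem}[Structural result: order of the tame corners]\label{thm:order}
Let $R_0,R_1,R_2$ be pairwise compatible stationary rectangles of the same class and of equal area, with directions $\theta_0<\theta_1<\theta_2$. Let $f_0,f_1,f_2$ be their flags at one tame corner. Then $f_1\preceq f_2\preceq f_0$ is impossible.
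\end{theorem}

\begin{theorem}[Main result: the largest rectangle]\label{thm:main}
A maximum-area rectangle of arbitrary orientation in a convex $n$-gon can be computed deterministically in $O(n\polylog n)$ time.
\end{theorem}

\begin{remark}
We have not tried to save logarithmic factors. The analysis below gives $O(n\log^{20}n)$.
\end{remark}

\paragraph{Application.} Suppose the vertices of $P$ are given in a sorted array. It is shown in~\cite{CCKS} that one can find, in $O(\varepsilon^{-1/2}\log n)$ time, a convex polygon inside $P$ that has $O(\varepsilon^{-1/2})$ vertices and contains a rectangle of at least $1-\varepsilon$ times the optimal area. Applying Theorem~\ref{thm:main} to this polygon improves their bound $O(\varepsilon^{-1/2}\log n+\varepsilon^{-3/2})$.

\begin{corollary}
A rectangle in $P$ of at least $1-\varepsilon$ times the optimal area can be found in time $O\big(\varepsilon^{-1/2}(\log n+\polylog(1/\varepsilon))\big)$.
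\end{corollary}

\paragraph{Related work.} Cabello et al.~\cite{CCKS} obtain their cubic bound by triangulating the six-dimensional polytope of all parallelograms in $P$. Choi, Lee and Ahn~\cite{CLA} treat simple polygons and obtain the same bound in the convex case. Earlier approximation algorithms are due to Knauer et al.~\cite{KSST}.

Theorem~\ref{thm:order} is a counterpart of Jin's monotonicity and interleaving properties for parallelograms~\cite{JinNest,JinAll}. From these papers we borrow the term \emph{unit}, and the product of distances to two lines that drives the proof of Lemma~\ref{lemma:diagonal}. Chan and Hair~\cite{CH} pair up the edges carrying two corners of a triangle, handle the third corner for all pairs at once, and finish by parametric search. Our treatment of the fourth corner follows that idea. Choi and Choi~\cite{CC} describe a related decomposition of the largest placements of a triangle into $O(n)$ chains. In both works the shape is fixed, whereas here the aspect ratio is free. Our count in Lemma~\ref{lemma:crowded} is a simple forbidden-submatrix argument in the style of F\"uredi and Hajnal~\cite{FH}.

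\paragraph{Organization.} Section~\ref{sect:pre} collects basic facts and states four lemmas on pairs of stationary rectangles. Section~\ref{sect:overview} derives Theorem~\ref{thm:order} from them and outlines the algorithm. Section~\ref{sect:proofs} proves the lemmas, and Section~\ref{sect:computation} proves Theorem~\ref{thm:main}.

\section{Preliminaries: basic facts and four lemmas}\label{sect:pre}

\subsection{A single stationary rectangle}

\begin{fact}\label{fact:kkt}
Let $R$ have maximum area among the rectangles in a convex polygon $K$ whose directions lie in a given open interval. If no side of $R$ is parallel to an edge of $K$, then $R$, with suitable forces, is a stationary rectangle of $K$.
\end{fact}

\begin{proof}
Parametrize rectangles by $A,a,b,\theta$. The constraints say that each corner lies in each half-plane defining $K$. Shrinking $R$ about its center makes every active constraint slack to first order, so Lagrange multipliers exist. Let $F_N$ be the sum of the outer normals of the constraints active at $N$, weighted by their multipliers. If it is nonzero, it is an outer normal of $K$ at $N$.

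Each half-plane active at $N$ contains $R$ and is not parallel to a side of $R$. Hence its normal lies in the open quadrant prescribed for $F_N$. The derivatives with respect to $A,a,b,\theta$ give, respectively, $\sum_NF_N=0$, $p_B+p_C=b$, $q_C+q_D=a$ and $a(q_C-q_B)=b(p_C-p_D)$. These are equivalent to (\ref{eqn:stationary}).
\end{proof}

\begin{fact}\label{fact:types}
After relabeling the corners and possibly reflecting the plane, every stationary rectangle has one of the nine types. In the two-contact type it is a square and both forces are parallel to $AC$. In the three-contact types $T_B=T_D=T$, where $T<\min(r,1/r)$ and $m=(r-T)/(1-rT)$.
\end{fact}

\begin{proof}
By (\ref{eqn:stationary}), two adjacent corners are never both unloaded. If $F_B=F_D=0$, then $p_A=b=\mu a$ and $q_A=a=\mu b$, so $a=b$ and $F_C=-F_A=(a,a)$. If only $F_C=0$, then with $T=-\mu$ we get
\[F_B=(b,-Tb),\qquad F_D=(-Ta,a),\qquad p_A=b-Ta>0,\qquad q_A=a-Tb>0.\]

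Let all corners be loaded. Shifting the labels by one step negates $\mu$. Reflecting and exchanging $B$ with $D$ keeps $\mu$, exchanges $T_B$ with $T_D$, and inverts $m$ and $r$. Shifting the labels by two steps keeps $\mu$ and replaces $(T_B,T_D)$ by $(1/T_D,1/T_B)$. Using these operations in turn, we achieve $\mu\ge0$, then $T_D\le T_B$, and then $T_BT_D\le1$.
\end{proof}

Define
\[Z(m,T_1,T_2,r)=m+T_1-r(1+mT_2)=m(1-rT_2)-(r-T_1).\]
For $m,r>0$, this is strictly increasing in $T_1$ and strictly decreasing in $T_2$.

\begin{fact}\label{fact:Z}
Suppose a stationary rectangle has a three-contact type, or has four loaded corners with $\mu\ge0$ and $T_D\le T_B$. Then
\begin{align}
Z(m,T,T,r)&\le0\quad\text{for all }T\in[T_D,T_B],\label{eqn:Z1}\\
Z(m,T_B,T_D,r)&\ge0.\label{eqn:Z2}
\end{align}
\end{fact}

\begin{proof}
Let $\kappa=q_Bq_D-p_Bp_D$, which has the sign of $T_B-T_D$. From (\ref{eqn:stationary}),
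\begin{align*}
q_Ap_B+p_Aq_B&=a(p_B+\mu q_B), & p_Ap_B+q_Aq_B&=b(p_B+\mu q_B)+\kappa,\\
p_Aq_D+q_Ap_D&=b(q_D+\mu p_D), & q_Aq_D+p_Ap_D&=a(q_D+\mu p_D)-\kappa.
\end{align*}
Therefore
\[Z(m,T_B,T_B,r)=-\frac{a\kappa}{bp_Ap_B},\quad Z(m,T_D,T_D,r)=-\frac{\kappa}{p_Aq_D},\quad Z(m,T_B,T_D,r)=\frac{a\mu\kappa}{p_Ap_Bq_D}.\]
In both cases $\kappa\ge0$ and $\mu\kappa\ge0$. Finally, $Z(m,T,T,r)$ is affine in $T$.
\end{proof}

\subsection{Pairs of stationary rectangles}

\begin{description}
\item[Pairs.] A \emph{pair} consists of two compatible stationary rectangles $R,R'$ of the same type and of equal area, with directions $\theta$ and $\theta'=\theta+\omega$, where $0<\omega<1/10$. Primes refer to $R'$. We put
\[c=\cos\omega>0.995,\qquad s=\sin\omega<0.1,\qquad u=a/a',\qquad v=b/b'=1/u,\qquad d_N=N'-N.\]

\item[Forward and backward.] A loaded corner $N$ is \emph{forward} if $(N,\varphi_N)\preceq(N',\varphi'_N)$, and \emph{backward} if $(N',\varphi'_N)\preceq(N,\varphi_N)$. By compatibility, at least one of the two holds.
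\end{description}

\textbf{Note}: Reflecting the plane and exchanging $B$ with $D$ reverses both the order of directions and the order of flags. So it exchanges the roles of $R$ and $R'$, and it preserves ``forward'' and ``backward''.

\begin{fact}\label{fact:motion}
For a pair in which $A,B,D$ are loaded, the following hold.
\begin{enumerate}
\item[(a)] If $B$ is backward, then $d_B$ has nonpositive coordinates in both frames, and $u\ge c+ms$.
\item[(b)] If $B$ is backward, $D$ is forward and $T'_D\le1$, then $mr'\le1$.
\item[(c)] If $D$ is backward, $B$ is forward and $T_B\le1$, then $m'r\ge1$.
\end{enumerate}
\end{fact}

\begin{proof}
If $B$ is backward, then $\theta'-\pi/2<\varphi'_B\le\varphi_B<\theta$. So $\tau(\varphi_B)$ and $\tau(\varphi'_B)$ have positive coordinates in both frames, and $d_B$ has nonpositive ones. In the frame of $R$ write $d_A=(x,-y)$. By (\ref{eqn:support}), $x\ge my$. Since $d_B=(x+a'c-a,\;a's-y)$, we get $x\ge ma's$ and $a\ge a'c+x$. This proves (a).

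In (b), both $\varphi_D$ and $\varphi'_D$ lie in $(\theta+\pi/2,\theta+\pi)$. So the first coordinate $x-b's$ of $d_D$ is nonpositive, and $ma's\le b's$. Part (c) is the mirror image of (b).
\end{proof}

The next four lemmas are proved in Section~\ref{sect:proofs}.

\begin{lemma}[\textsc{Diagonal-monotonicity}]\label{lemma:diagonal}
In a three-contact pair, $A$ is not backward. In a four-contact pair, neither $A$ nor $C$ is backward.
\end{lemma}

\begin{lemma}[\textsc{Leg-monotonicity}]\label{lemma:leg}
In a three-contact pair, neither $B$ nor $D$ is backward.
\end{lemma}

\begin{lemma}[\textsc{Forward-pivot}]\label{lemma:forward}
If the pivot of a four-contact pair is forward, then $\beta'-\delta'<2\omega$.
\end{lemma}

\begin{lemma}[\textsc{Backward-pivot}]\label{lemma:backward}
If the pivot of a four-contact pair is backward, then $\beta'-\delta'\ge2\omega$.
\end{lemma}

\section{Technique overview}\label{sect:overview}

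\subsection*{From the lemmas to Theorem~\ref{thm:order}}

All tame corners other than the pivot advance with the direction. The pivot may retreat, but Lemmas~\ref{lemma:forward} and~\ref{lemma:backward} say exactly when it does.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Suppose $f_1\preceq f_2\preceq f_0$. Then the corner is backward in the pair $(R_0,R_2)$ and forward in the pair $(R_1,R_2)$. In the two-contact type the angle of each flag is $\theta$ plus a constant, so no corner is backward. By Lemmas~\ref{lemma:diagonal} and~\ref{lemma:leg}, the corner must thus be the pivot of a four-contact type. Let $\beta_2,\delta_2$ be the angles $\beta,\delta$ of $R_2$. Lemmas~\ref{lemma:backward} and~\ref{lemma:forward} give
\[2(\theta_2-\theta_0)\le\beta_2-\delta_2<2(\theta_2-\theta_1),\]
which contradicts $\theta_0<\theta_1$.
\end{proof}

\subsection*{From Theorem~\ref{thm:order} to Theorem~\ref{thm:main}}

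We first decide whether $P$ contains a rectangle of area at least a given $t$. There are three obstacles.

\subparagraph{1. There is nothing to probe.} A typical direction carries no stationary rectangle of $P$, so Theorem~\ref{thm:order} does not support an ordinary binary search. Instead we consider arcs of $\partial P$ of which only the two end flags are known. We ask whether \emph{some} convex completion of these arcs carries a stationary rectangle of area $t$. This takes constant time. Theorem~\ref{thm:order} applies to such hypothetical rectangles too, provided they use different arcs. As a result, $O(n)$ intervals of directions suffice to confine each tame corner to two edges or vertices per interval. For each interval, only a set $S$ of $\polylog n$ vertices of $P$ is examined.

\subparagraph{2. The areas must be equal.} The optimum usually has area different from $t$, and then Theorem~\ref{thm:order} says nothing about it. However, the confinement holds for every convex polygon between $\conv S$ and $P$. If $\conv S$ is too small for a rectangle of area $t$ and $P$ is large enough, then some intermediate polygon has optimum exactly $t$.

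\subparagraph{3. One corner is not tame.} For each of $O(n)$ triples of edges or vertices, the possible positions of the fourth corner form a planar region of constant complexity. We need not know which regions meet $P$, only whether one does. A lower envelope decides this.

\subparagraph{Open problems.} Can the largest rectangle be found in $O(n\log n)$ or even linear time? Does an analogue of Theorem~\ref{thm:order} hold for the perimeter?

\section{Proofs of the four lemmas}\label{sect:proofs}

\subsection{\textsc{Diagonal-monotonicity} (Lemma~\ref{lemma:diagonal})}

\begin{proof}[Proof of Lemma~\ref{lemma:diagonal}]
In the four-contact case we use only the conditions $\mu\ge0$ and $T_D\le T_B$, for both rectangles. They survive a shift of the labels by two steps, so it suffices to treat $A$.

Suppose $A$ is backward. Then $\theta'+\pi<\varphi'_A\le\varphi_A<\theta+3\pi/2$, and $A-A'$ is a nonnegative multiple of $\tau(\varphi_0)$ for some $\varphi_0\in[\varphi'_A,\varphi_A]$. The vector $\tau(\varphi_0)$ points along $(m_0,-1)$ in the frame of $R$ and along $(m'_0,-1)$ in the frame of $R'$, where $0<m_0\le m$ and $m'_0\ge m'$.

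In both frames, $d_B-d_A$ has a positive second coordinate and $d_D-d_A$ has a negative first coordinate. Hence the same holds for $d_B$ and $d_D$, and we can write
\begin{align*}
d_B&=\sigma_1(T_1,1), & d_D&=-\sigma_2(1,T_2) &&\text{in the frame of }R,\\
d_B&=\sigma'_1(T'_1,1), & d_D&=-\sigma'_2(1,T'_2) &&\text{in the frame of }R',
\end{align*}
with $\sigma_1,\sigma_2,\sigma'_1,\sigma'_2>0$. By (\ref{eqn:support}),
\begin{equation}\label{eqn:secants}
T_1\le T_B,\qquad T_2\ge T_D,\qquad T'_1\ge T'_B,\qquad T'_2\le T'_D.
\end{equation}
Also $\det(d_B,d_D)=\sigma_1\sigma_2(1-T_1T_2)=\sigma'_1\sigma'_2(1-T'_1T'_2)$.

\medskip\noindent\emph{Step 1: in the four-contact case we may assume $\det(d_B,d_D)\ge0$.}
Suppose the determinant is negative. As $T_2>0$, we have $T_1>0$, and also $T'_1>0$ by (\ref{eqn:secants}). So $d_B$ has positive coordinates in both frames, and its inner products with $F_C$ and $F'_C$ are positive. Since $\det(\tau(\varphi),d_B)=-\ip{\nn(\varphi)}{d_B}$, a forward $C$ would satisfy $\det(d_C,d_B)\le0$. But $d_C=d_B+d_D-d_A$ gives
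\[\det(d_C,d_B)=\det(d_D,d_B)+\det(A-A',d_B)>0.\]
So $C$ is backward too. Shift the labels by two steps. The new $A$ is backward, and the determinant changes sign.

We will use the following implication, valid for all $\tilde m,r>0$:
\begin{equation}\label{eqn:H}
T_1T_2\le1\ \text{ and }\ Z(\tilde m,T_1,T_2,r)\ge0\quad\Longrightarrow\quad rT_2\le1.
\end{equation}
Indeed, $rT_2>1$ would give $T_1\le1/T_2<r$ and hence $Z<0$.

\medskip\noindent\emph{Step 2: $Z(m'_0,T'_1,T'_2,r')\ge0$.}
By (\ref{eqn:Z2}) and (\ref{eqn:secants}), $Z(m',T'_1,T'_2,r')\ge0$. Moreover $r'T'_2\le1$. This follows from (\ref{eqn:H}) in the four-contact case, and from $T'_2\le T'_D<1/r'$ in the three-contact case. So raising $m'$ to $m'_0$ does not decrease $Z$.

\medskip\noindent\emph{Step 3: $Z(m_0,T_1,T_2,r)\ge0$ and $T_1<T_2$.}
Consider the affine functions
\[L_1(X)=\det(B-X,d_B)=\det(B'-X,d_B),\qquad L_2(X)=\det(D-X,d_D)=\det(D'-X,d_D).\]
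Their values are $a\sigma_1,b\sigma_2$ at $A$, and $a'\sigma'_1,b'\sigma'_2$ at $A'$. So $\log(L_1L_2)$ is defined and concave on a convex neighborhood of the segment $A'A$. Its derivative at $A'$ along $(m'_0,-1)$ is $-Z(m'_0,T'_1,T'_2,r')/a'\le0$. Its derivative at $A$ along $(m_0,-1)$ is $-Z(m_0,T_1,T_2,r)/a$. Both vectors point along $\tau(\varphi_0)$, and $A$ is reached from $A'$ in this direction. By concavity, $Z(m_0,T_1,T_2,r)\ge0$ and $ab\sigma_1\sigma_2\le a'b'\sigma'_1\sigma'_2$.

Changing frames gives $\sigma'_1=\sigma_1(c-T_1s)$ and $\sigma'_2=\sigma_2(c+T_2s)$. As the areas are equal, the positive numbers $c-T_1s$ and $c+T_2s$ have product at least $1$, and hence sum at least $2$. Since $c<1$, this forces $T_1<T_2$.

\medskip\noindent\emph{Step 4: the contradiction.}
Let $T=\max(T_1,T_D)$. By (\ref{eqn:secants}), $T$ lies in both $[T_1,T_2]$ and $[T_D,T_B]$. We have $rT\le1$, by (\ref{eqn:H}) in the four-contact case and by Fact~\ref{fact:types} in the three-contact case. Therefore
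\[Z(m,T,T,r)\ge Z(m_0,T,T,r)>Z(m_0,T_1,T_2,r)\ge0,\]
which contradicts (\ref{eqn:Z1}).
\end{proof}

\subsection{\textsc{Leg-monotonicity} (Lemma~\ref{lemma:leg})}

\begin{proof}[Proof of Lemma~\ref{lemma:leg}]
The mirror image of a three-contact pair is a three-contact pair, so it suffices to treat $B$. Suppose $B$ is backward. Then $\beta'\ge\beta+\omega$. Since $\delta=\beta$ and $\delta'=\beta'$, we get $\varphi'_D>\varphi_D$, so $D$ is forward. By Fact~\ref{fact:types}, $\beta,\beta'<\pi/4$, and $m-1$ has the sign of $r-1$. If $r,r'>1$, then $mr'>1$, contradicting Fact~\ref{fact:motion}(b).

So let $r,r'\le1$, which means $\alpha,\alpha'\le\pi/4$. Solving the formula of Fact~\ref{fact:types} for $r$ gives $r=M(\alpha,\beta)$, where
\[M(\alpha,\beta)=\frac{\sin(\alpha+\beta)}{\cos(\alpha-\beta)},\qquad
\frac{\partial M}{\partial\alpha}=\frac{\cos2\beta}{\cos^2(\alpha-\beta)},\qquad
\frac{\partial M}{\partial\beta}=\frac{\cos2\alpha}{\cos^2(\alpha-\beta)}.\]
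By Lemma~\ref{lemma:diagonal}, $A$ is forward, so $\alpha'\ge\alpha-\omega$. Hence $r'\ge M(\alpha-\omega,\beta+\omega)$, and
\[u^2=\frac r{r'}\le\frac{\cos(\alpha-\beta-2\omega)}{\cos(\alpha-\beta)}=\cos2\omega+\tan(\alpha-\beta)\sin2\omega<(c+ms)^2.\]
This contradicts Fact~\ref{fact:motion}(a).
\end{proof}

\subsection{The two lemmas on the pivot (Lemmas~\ref{lemma:forward} and~\ref{lemma:backward})}

Fix a four-contact pair and work in the frame of $R'$. Note that $T'_D\le1$. Write $A=(-x,y)$, so that
\[B=A+ua'(c,-s),\qquad D=A+vb'(s,c).\]
By Lemma~\ref{lemma:diagonal}, $A$ is forward. Thus $d_A=(x,-y)$ is a nonnegative combination of vectors $(\sin\gamma,-\cos\gamma)$ with $-\omega<\gamma\le\alpha'$, and so
\begin{equation}\label{eqn:xy}
y\ge0,\qquad -y/2\le x\le m'y.
\end{equation}
For $T>0$, the conditions $\ip{(1,-T)}{B-B'}\le0$ and $\ip{(-T,1)}{D-D'}\le0$ read
\[\mathcal B(T):\ \ u(c+Ts)\le1+\frac{x+Ty}{a'},\qquad\qquad \mathcal D(T):\ \ v(c-Ts)\le1-\frac{y+Tx}{b'}.\]
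By (\ref{eqn:support}), $\mathcal B(T'_B)$ and $\mathcal D(T'_D)$ hold. Since $\ip{\nn(\varphi)}{\tau(\psi)}=\sin(\varphi-\psi)$, such an inequality remains true when the normal is turned within its quadrant, counterclockwise at a forward corner and clockwise at a backward corner. Therefore:
\begin{itemize}
\item If $B$ is forward, $\mathcal B(T)$ holds for all $T\le T'_B$.
\item If $B$ is backward, $\mathcal B(T)$ holds for all $T\ge T'_B$.
\item If $D$ is forward, $\mathcal D(T)$ holds for all $T\ge T'_D$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lemma:forward}]
\emph{Step 1: $u\le u_0$, where $u_0=(1+s)/c$.}
Let $T=T'_D$ if the pivot is $B$, and $T=T'_B$ if it is $D$. In either case $T\le1$, and both $\mathcal B(T)$ and $\mathcal D(T)$ hold. The inequality $x+Ty\le r'(y+Tx)$ holds at $x=-y$ because $T\le1$, and at $x=m'y$ by (\ref{eqn:Z1}). So it holds throughout the range (\ref{eqn:xy}). Adding $\mathcal B(T)$ and $\mathcal D(T)$ therefore gives
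\[u(c+Ts)+v(c-Ts)\le2.\]
If $u\ge1$, this implies $c(u+1/u)\le2$, and hence $u\le u_0$. If $u<1$, there is nothing to prove.

\medskip\noindent\emph{Step 2: $G(T'_B)\le0$, where}
\[G(T)=(1+T'_D)\big(u(c+Ts)-1\big)+(1+T)\big(v(c-T'_Ds)-1\big).\]
By $\mathcal B(T'_B)$ and $\mathcal D(T'_D)$, it suffices to show
\begin{equation}\label{eqn:ratio}
(1+T'_D)(x+T'_By)\le r'(1+T'_B)(y+T'_Dx).
\end{equation}
If $y=0$, then $x=0$ and this is trivial. Otherwise the ratio $(x+T'_By)/(y+T'_Dx)$ has a positive denominator, and it is nondecreasing in $x$ because $T'_BT'_D\le1$. So it is at most
\[\frac{m'+T'_B}{1+m'T'_D}\le r'\min\left\{\frac{1+m'T'_B}{1+m'T'_D},\ \frac{m'+T'_B}{m'+T'_D}\right\},\]
where we used (\ref{eqn:Z1}) at $T'_B$ and at $T'_D$. The first fraction in the minimum is nondecreasing in $m'$, and the second is nonincreasing. Both equal $(1+T'_B)/(1+T'_D)$ at $m'=1$. This proves (\ref{eqn:ratio}).

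\medskip\noindent\emph{Step 3: $G$ is increasing.}
The function $G$ is affine in $T$, with slope
\[(1+T'_D)us+(c-T'_Ds)/u-1.\]
This slope is decreasing in $u$ on $(0,u_0]$, since $(1+T'_D)s<0.2$ whereas $(c-T'_Ds)/u_0^2>0.7$. At $u=u_0$ we have $c/u_0=1-s$, so the slope equals $s(u_0-1)+T'_Ds(u_0-1/u_0)>0$. By Step~1, the slope is positive.

\medskip\noindent\emph{Step 4.}
Suppose $\beta'\ge\beta^*$, where $\beta^*=\delta'+2\omega$. By Steps~2 and~3, $G(\tan\beta^*)\le0$. Put $\psi=\delta'+\omega\in(0,\pi/2)$ and
\[w=(\cos\delta'+\sin\delta')(\cos\beta^*+\sin\beta^*)=\cos2\omega+\sin2\psi.\]
We have $c+s\tan\beta^*=\cos\psi/\cos\beta^*$ and $c-T'_Ds=\cos\psi/\cos\delta'$. Using $uv=1$, we obtain
\begin{align*}
\cos\beta^*\cos\delta'\cdot G(\tan\beta^*)
&=\cos\psi\,\big(u(\cos\delta'+\sin\delta')+v(\cos\beta^*+\sin\beta^*)\big)-w-\cos2\psi\\
&\ge2\sqrt w\cos\psi-w-\cos2\psi\\
&=\sin^2\psi-(\sqrt w-\cos\psi)^2.
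\end{align*}
The two formulas for $w$ show that $1\le w<(\cos\psi+\sin\psi)^2$. Hence $0<\sqrt w-\cos\psi<\sin\psi$, and $G(\tan\beta^*)>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:backward}]
In type (i), $B$ is backward, so $\beta'\ge\beta+\omega\ge\pi/4+\omega$. Also $\delta'\le\pi/2-\beta'$, because $T'_BT'_D\le1$. Hence $\beta'-\delta'\ge2\omega$.

In the other types we show that $B$ and $D$ are both backward. This suffices, since then $\beta'\ge\beta+\omega$ and $\delta'\le\delta-\omega$, while $\beta\ge\delta$.

\medskip\noindent\emph{Types (ii) and (iii).} Here $D$ is backward. In type (ii), (\ref{eqn:Z1}) gives $m'\le(r'-T'_D)/(1-r'T'_D)<1$, and $r<1$. In type (iii), $m'\le1/2$ and $r<2$. In both types $m'r<1$, so $B$ is not forward by Fact~\ref{fact:motion}(c).

\medskip\noindent\emph{Types (iv) and (v).} Here $B$ is backward. Suppose $D$ is forward. As $T'_D\le T'_B<1$, both $\mathcal B(1)$ and $\mathcal D(1)$ hold. Their sum is
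\begin{equation}\label{eqn:one}
u(c+s)+v(c-s)\le2-(r'-1)(x+y)/a'.
\end{equation}
In type (iv) the right side is at most $2$, which gives $u(c+s)\le1+\sqrt2\,s$. But Fact~\ref{fact:motion}(a) gives
\[u(c+s)\ge(c+s/2)(c+s)=1+s(3c-s)/2>1+1.44\,s,\]
a contradiction.

In type (v), Fact~\ref{fact:motion}(a) says that the second coordinate $y-ua's$ of $B-B'$ is nonnegative. So $x+y\ge y/2\ge ua's/2$. As $r'\ge2$, inequality (\ref{eqn:one}) yields $u(c+3s/2)+v(c-s)\le2$. This is impossible, because the two terms have product $1+s(c-5s)/2>1$.
\end{proof}

\section{Computation: finding the largest rectangle}\label{sect:computation}

\paragraph{Outline.} Fix $t>0$.
\begin{enumerate}
\item Define a fast test on arcs of $\partial P$, and bound how often it succeeds (Subsection~\ref{subsect:live}).
\item Confine each tame corner on $O(n)$ intervals of directions (Subsection~\ref{subsect:confine}).
\item Decide whether $P$ contains a rectangle of area at least $t$ (Subsection~\ref{subsect:decide}).
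\item Find the optimal $t$ (Subsection~\ref{subsect:optimize}).
\end{enumerate}
Angles are represented by unit vectors, so all conditions below are semialgebraic. We use three known results.
\begin{description}
\item[(K1)] Given the vertices of $P$ in a sorted array, a largest rectangle of a given direction in $P$ can be found in $O(\log n)$ time~\cite{AHS}.
\item[(K2)] A largest rectangle in a convex $k$-gon can be found in $O(k^3)$ time~\cite{CCKS}.
\item[(K3)] The lower envelope of $k$ partially defined univariate semialgebraic functions of constant complexity has $O(k\log k)$ pieces. It can be computed in $O(k\polylog k)$ time by repeated pairwise merging~\cite{SA}.
\end{description}

\subsection{Arcs, witnesses and live prefixes}\label{subsect:live}

In this subsection and the next, fix a class and one of its tame corners. List the loaded corners as $N_1,\ldots,N_k$, where $k\le4$ and $N_1$ is the chosen tame corner. Within the class, the angle of the flag of a loaded corner lies in a fixed interval $(\varphi^-,\varphi^+)$ of length $\pi/2+\pi/32$. We define the following objects separately for each loaded corner.

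\begin{description}
\item[Marks.] The first \emph{mark} is the last flag of $P$ with angle $\varphi^-$. The last mark is the first flag of $P$ with angle $\varphi^+$. The other marks are the flags $(V,\varphi)$, where $V$ is an endpoint of an edge of $P$ whose outer normal has angle $\varphi\in(\varphi^-,\varphi^+)$. The point of every mark is a vertex of $P$.

\item[Arcs and units.] The \emph{arc} between marks $f\preceq f'$ is the set of \textbf{all} flags $g$ with $f\preceq g\preceq f'$, whether or not they are flags of $P$. Its \emph{ends} are the points of $f$ and $f'$. An arc between consecutive marks is a \emph{unit}. Consecutive marks share their point or their angle. So a unit is a chain of flags of $P$, and their points form a vertex or a closed edge of $P$.

\item[The tree.] Build a binary tree of arcs whose leaves are the units, in order. The root is on level $0$. All leaves are on one level $h$ with $2^h=O(n)$; a node may have a single child.

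\item[Separated arcs.] Two nodes of the tree are \emph{separated} if they are the same leaf, or if they are distinct and neither is an ancestor of the other. Flags taken from separated arcs are comparable.
\end{description}

\textbf{Note}: Let $K\subseteq P$ be a convex polygon. A mark whose point lies in $K$ is a flag of $K$. So if $K$ contains the ends of the root, every flag of $K$ with angle in $(\varphi^-,\varphi^+)$ lies in the root. If $K$ contains the ends of the children of an arc, every flag of $K$ in that arc lies in a child.

\medskip A \emph{prefix} is a tuple $\Pi=(\Gamma_1,\ldots,\Gamma_j)$ with $1\le j\le k$, where $\Gamma_i$ is a node of the tree of $N_i$. It is a \emph{box} if $j=k$. A \emph{witness} of a box is a stationary rectangle of our class and of area $t$ whose flag at $N_i$ lies in $\Gamma_i$ for every $i$. A witness need not lie in $P$. The directions of the witnesses of a box form a union of $O(1)$ intervals and points, computable in constant time.

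\begin{definition}[Live prefixes]\label{def:live}
Let $I$ be an open interval of directions. A box is \emph{live on $I$} if it has a witness with direction in $I$.

To evaluate a prefix $\Pi$ of length $j<k$, scan the tree of $N_{j+1}$ level by level. On level $0$, inspect the root. An inspected arc $\Gamma$ \emph{survives} if $(\Pi,\Gamma)$ is live on $I$. On each further level, inspect the children of the survivors. Stop and declare $\Pi$ \emph{live on $I$} as soon as a level has at least three survivors or a leaf survives. Stop and declare $\Pi$ \emph{dead} if a level has no survivor.
\end{definition}

A scan inspects at most four arcs per level. So evaluating a prefix, including all nested scans, inspects $O(\log^3n)$ arcs and boxes. By induction on $k-j$, a prefix that is live on $I$ is live on every larger interval. We call an arc $\Gamma$ of $N_1$ live if the prefix $(\Gamma)$ is live.

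\begin{lemma}\label{lemma:capture}
Let $K\subseteq P$ be a convex polygon containing the ends of all arcs inspected while evaluating $\Pi=(\Gamma_1,\ldots,\Gamma_j)$ on $I$. Let $R$ be a stationary rectangle of $K$, of our class and of area $t$, with direction in $I$. If its flag at $N_i$ lies in $\Gamma_i$ for all $i\le j$, then $\Pi$ is live on $I$.
\end{lemma}

\begin{proof}
We use induction on $k-j$. If $j=k$, then $R$ is a witness. Otherwise let $f$ be the flag of $R$ at $N_{j+1}$. By induction, every inspected arc containing $f$ survives. By the note above, $f$ lies in the root, and whenever it lies in a survivor whose children are inspected, it lies in one of them. So every scanned level has a survivor.
\end{proof}

Let $\mathcal G$ be a set of arcs on one level of the tree of $N_1$. Call an open interval \emph{crowded} for $\mathcal G$ if at least three arcs of $\mathcal G$ are live on it.

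\begin{lemma}\label{lemma:crowded}
There are at most $2|\mathcal G|$ pairwise disjoint intervals that are crowded for $\mathcal G$.
\end{lemma}

\begin{proof}
For each interval choose three live arcs, and charge the interval to the middle one. Suppose three intervals $I_0,I_1,I_2$, in this order, are charged to the same arc. Take the last of the three arcs of $I_0$, the first of $I_1$, and the middle one of $I_2$. These are three live prefixes of length one, with pairwise separated arcs.

We extend them one corner at a time, keeping each prefix live on its own interval and keeping the three arcs of each corner pairwise separated. By Definition~\ref{def:live}, each prefix offers either a surviving leaf, or three survivors on one level. First let the prefixes that offer a leaf take it; any two leaves are separated. Then treat the other prefixes, deepest offer first. At most two arcs have already been chosen, and each of them equals or descends from at most one of the three on offer. So a separated choice remains.

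We end with three live boxes. Their witnesses $R_0,R_1,R_2$, with directions in $I_0,I_1,I_2$, are pairwise compatible and have area $t$. Their flags at $N_1$ satisfy $f_1\preceq f_2\preceq f_0$. This contradicts Theorem~\ref{thm:order}.
\end{proof}

\subsection{Confining a tame corner}\label{subsect:confine}

\begin{lemma}\label{lemma:confine}
In $O(n\log^6n)$ time we can cut the direction range of the class at $O(n)$ points, including its endpoints, and assign to each resulting open interval $I$ at most two units and a set $S_I$ of $O(\log^4n)$ vertices of $P$, with the following property.

Let $K$ be any convex polygon with $S_I\subseteq K\subseteq P$. Then every stationary rectangle of $K$, of our class and of area $t$, with direction in $I$, has its flag at $N_1$ in one of the units assigned to $I$.
\end{lemma}

\begin{proof}
For $\ell=0,1,\ldots,h$ we establish the property with arcs of level $\ell$ in place of units. For $\ell=0$ we take a single interval, the root, and the ends of the root.

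\medskip\noindent\emph{Refining an interval.} Let $(\xi_0,\xi_1)$ be an interval of level $\ell-1$. Let $\mathcal G$ be the set of the at most four children of its arcs. Start with $\xi=\xi_0$, and let
\[\eta=\sup\{\zeta\le\xi_1\mid(\xi,\zeta)\text{ is not crowded for }\mathcal G\}.\]
Then $(\xi,\eta)$ is not crowded. Otherwise the finitely many witnesses used in its evaluation would lie in a shorter interval $(\xi,\zeta)$, which would be crowded too.

Moreover $\eta>\xi$. There are finitely many boxes, so for small $\epsilon>0$ the set of witness directions of each box either contains $(\xi,\xi+\epsilon)$ or misses it. If this interval were crowded, all its open subintervals would be crowded, contrary to Lemma~\ref{lemma:crowded}.

We output $I=(\xi,\eta)$, together with the at most two arcs of $\mathcal G$ that are live on it. The set $S_I$ consists of the set of $(\xi_0,\xi_1)$, the ends of the arcs of $\mathcal G$, and the ends of all arcs inspected while evaluating these on $I$. Then we continue from $\xi=\eta$, until $\xi_1$ is reached.

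Consider a rectangle as in the statement. By induction its flag lies in an arc assigned to $(\xi_0,\xi_1)$, and hence in an arc of $\mathcal G$. That arc is live on $I$ by Lemma~\ref{lemma:capture}. So the property holds on level $\ell$. Each level adds $O(\log^3n)$ vertices to $S_I$.

\medskip\noindent\emph{Counting the cuts.} Two consecutive intervals produced from $(\xi_0,\xi_1)$, joined across their common cut, form a crowded interval. Using every second new cut gives disjoint crowded intervals. Lemma~\ref{lemma:crowded}, applied to $\mathcal G$, shows that each interval is split into $O(1)$ parts. Applied to all arcs of level $\ell$, it shows that this level creates at most $4\cdot2^\ell$ cuts. The total is $O(2^h)=O(n)$.

\medskip\noindent\emph{Computing $\eta$.} The \emph{birth} of a box is the infimum of its witness directions greater than $\xi$, or $\infty$ if there are none. The box is live on $(\xi,\eta)$ if and only if its birth $z$ is less than $\eta$. This holds if and only if $z<\xi_1$ and $(\xi,z+\epsilon)$ is not crowded for small $\epsilon>0$. We test the latter in $O(\log^3n)$ time, by an evaluation in which exactly the boxes of birth at most $z$ are live.

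Thus we can evaluate $\mathcal G$ on $(\xi,\eta)$ in $O(\log^6n)$ time without knowing $\eta$. Let $\eta^*$ be the minimum of $\xi_1$ and the births of the dead boxes inspected. Then $\eta^*\ge\eta$, and the evaluation on $(\xi,\eta^*)$ is identical. Hence $\eta=\eta^*$.
\end{proof}

\textbf{Note}: Every cut is an endpoint of the direction range, or a boundary point of the set of witness directions of a single box. So it is an algebraic function, of constant complexity, of $t$ and $O(1)$ vertices of $P$.

\subsection{The decision algorithm}\label{subsect:decide}

\begin{lemma}\label{lemma:decide}
Given $t>0$, in $O(n\log^{12}n)$ time we can find a rectangle of area at least $t$ in $P$, or conclude that there is none.
\end{lemma}

\begin{proof}
The algorithm has four steps. It stops as soon as it finds a rectangle of area at least $t$.

\medskip\noindent\emph{Step 1.} Apply Lemma~\ref{lemma:confine} to every class and every tame corner, both for $P$ and for its mirror image. Carry the results for the mirror image back to $P$, and take directions modulo $\pi/2$. All the cuts together divide the directions into $O(n)$ open intervals $J$. Let $S_J$ consist of three noncollinear vertices of $P$, and of the sets $S_I$ of the $O(1)$ intervals $I$ that contain $J$.

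For each $J$ and each class whose range covers $J$, list all ways of choosing one assigned unit for each tame corner. This gives $O(n)$ \emph{couples} of units for the two-contact type, and $O(n)$ \emph{triples} for the other types.

\medskip\noindent\emph{Step 2.} Use (K1) to test the following directions: all cuts, the directions of the edges of $P$, the directions of the edges of every $\conv S_J$, and one direction for each couple. The last is the direction of a two-contact rectangle with flags in the two units. There is at most one such direction, by Fact~\ref{fact:types}. Indeed, if one unit is an edge, then its normal is parallel to the diagonal $AC$ of a square; otherwise $A$ and $C$ are known.

\medskip\noindent\emph{Step 3.} Use (K2) to find a largest rectangle in every $\conv S_J$.

\medskip\noindent\emph{Step 4.} For each triple, consider all rectangles of area at least $t$ whose three tame corners lie on the three given vertices or closed edges. Let $\Omega$ be the set of positions of their remaining corner. It is a compact semialgebraic set of constant complexity. Any point of $\Omega\cap P$ yields a rectangle of area at least $t$ in $P$.

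Fix an interior point $O$ of $P$, and let $\rho_\Omega(\varphi)=\min\{\rho\ge0\mid O+\rho\,\nn(\varphi)\in\Omega\}$, where this is defined. Some $\Omega$ meets $P$ if and only if, for some $\varphi$, the lower envelope of the $O(n)$ functions $\rho_\Omega$ is at most the distance from $O$ to $\partial P$ in direction $\varphi$. We compute the envelope by (K3), merge its breakpoints with the vertices of $P$, and check each piece in constant time.

\medskip\noindent\emph{Running time.} Step~3 dominates. It takes $O(\log^{12}n)$ time for each $J$.

\medskip\noindent\emph{Correctness.} Suppose $P$ contains a rectangle of area at least $t$, and Steps~2 and~3 find none. The direction of this rectangle is not a cut, so it lies in some $J$. For $0\le\lambda\le1$ consider the Minkowski combination
\[K_\lambda=(1-\lambda)\conv S_J+\lambda P.\]
This is a convex polygon with $S_J\subseteq K_\lambda\subseteq P$. Each of its edges is parallel to an edge of $P$ or of $\conv S_J$.

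Let $g(\lambda)$ be the maximum area of a rectangle in $K_\lambda$ with direction in the closure of $J$. The polygons $K_\lambda$ vary continuously and contain a common disk. So for nearby values of $\lambda$, each lies in a slightly enlarged homothetic copy of the other, and $g$ is continuous. Since $g(0)<t\le g(1)$, there is a $\lambda$ with $g(\lambda)=t$. Let $R$ attain this maximum.

The rectangle $R$ lies in $P$ and has area $t$, so its direction was not tested in Step~2. Hence its direction lies in $J$, and no side of $R$ is parallel to an edge of $K_\lambda$. By Fact~\ref{fact:kkt}, $R$ is a stationary rectangle of $K_\lambda$. By Fact~\ref{fact:types}, it belongs to a class after relabeling and possibly reflecting. By Lemma~\ref{lemma:confine}, the flags of its tame corners lie in the units of a listed couple or triple. A couple is impossible, as its direction was tested. So it is a triple, and the remaining corner of $R$ lies in $\Omega\cap P$. Thus Step~4 succeeds.
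\end{proof}

\subsection{From decision to optimization}\label{subsect:optimize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t^*>0$ be the maximum area. We apply Megiddo's parametric search~\cite{Megiddo} to the algorithm of Lemma~\ref{lemma:decide}.

Each test of this algorithm that depends on $t$ is a semialgebraic condition on $t$ of constant complexity; for the cuts, see the note after Lemma~\ref{lemma:confine}. These tests can be grouped into $O(\log^7n)$ rounds of mutually independent tests, as follows. In Lemma~\ref{lemma:confine} there are $O(\log n)$ levels. The intervals of one level are refined independently, each into $O(1)$ parts and with $O(\log^6n)$ tests. The searches of Step~2 are independent. Step~3 needs one comparison with $t$ for each $J$. Sorting the cuts, and each of the $O(\log n)$ stages of merging in Step~4, takes $O(\log^2n)$ rounds with a sorting network.

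We simulate the rounds while maintaining numbers $t^-\le t^*<t^+$, initially $0$ and $\infty$, such that the run so far is the same for all $t\in(t^-,t^+)$. In each round we compute the $O(1)$ values of $t$ at which each test can change its outcome. We locate $t^*$ among all these values by binary search, with $O(\log n)$ calls to Lemma~\ref{lemma:decide}, and shrink $(t^-,t^+)$ accordingly.

At the end, the answer is the same for all $t\in(t^-,t^+)$. It is negative for $t\in(t^*,t^+)$, and hence $t^*=t^-$. One more call with $t=t^*$ returns a largest rectangle. The $O(\log^8n)$ calls dominate the running time, which is $O(n\log^{20}n)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AHS}
H.~Alt, D.~Hsu, and J.~Snoeyink.
\newblock Computing the largest inscribed isothetic rectangle.
\newblock In {\em Proc.\ 7th Canadian Conference on Computational Geometry}, 1995. Also Technical Report TR-94-28, University of British Columbia.

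\bibitem{CCKS}
S.~Cabello, O.~Cheong, C.~Knauer, and L.~Schlipf.
\newblock Finding largest rectangles in convex polygons.
\newblock {\em Computational Geometry: Theory and Applications}, 51, 2016. arXiv:1405.1223.

\bibitem{CH}
T.~M. Chan and I.~M. Hair.
\newblock Convex polygon containment: improving quadratic to near linear time.
\newblock In {\em Proc.\ 40th International Symposium on Computational Geometry}, 2024. arXiv:2403.13292.

\bibitem{CC}
Y.~Choi and S.~Choi.
\newblock The containment polytope of a triangle and a convex polygon.
\newblock arXiv:2611.08556, 2026.

\bibitem{CLA}
Y.~Choi, S.~Lee, and H.-K. Ahn.
\newblock Maximum-area rectangles in a simple polygon.
\newblock In {\em Proc.\ FSTTCS}, LIPIcs 150, pages 12:1--12:14, 2019. arXiv:1910.08686.

\bibitem{FH}
Z.~F\"uredi and P.~Hajnal.
\newblock Davenport--Schinzel theory of matrices.
\newblock {\em Discrete Mathematics}, 103:233--251, 1992.

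\bibitem{JinNest}
K.~Jin.
\newblock A geometric structure associated with the convex polygon.
\newblock arXiv:1512.03897, 2015.

\bibitem{JinAll}
K.~Jin.
\newblock Finding all maximal area parallelograms in a convex polygon.
\newblock arXiv:1711.00181, 2017.

\bibitem{KSST}
C.~Knauer, L.~Schlipf, J.~M. Schmidt, and H.~R. Tiwary.
\newblock Largest inscribed rectangles in convex polygons.
\newblock {\em Journal of Discrete Algorithms}, 13, 2012.

\bibitem{Megiddo}
N.~Megiddo.
\newblock Applying parallel computation algorithms in the design of serial algorithms.
\newblock {\em Journal of the ACM}, 30(4):852--865, 1983.

\bibitem{SA}
M.~Sharir and P.~K. Agarwal.
\newblock {\em Davenport--Schinzel Sequences and Their Geometric Applications}.
\newblock Cambridge University Press, 1995.

\end{thebibliography}

\end{document}
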